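# A hard Lefschetz theorem on abelian coverings of compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** *It is an open problem whether the Lefschetz maps $H^{n-r}\to H^{n+r}$ are surjective on every weakly pseudoconvex Kähler manifold of dimension $n$. We prove that they are, in all degrees and dimensions, on virtually abelian coverings of compact Kähler manifolds with their lifted metrics. These manifolds need not carry any nonconstant holomorphic function. We do not solve the problem for arbitrary weakly pseudoconvex manifolds.*

## §0 Introduction

Let $(X,\omega)$ be a Kähler manifold of dimension $n$. It is *weakly pseudoconvex* if it has a smooth plurisubharmonic exhaustion function. To our knowledge, the following question goes back to Demailly's lectures [7].

**Problem.** *If $X$ is weakly pseudoconvex, is*
$$\omega^r\wedge\;:\;H^{n-r}(X,\mathbb C)\longrightarrow H^{n+r}(X,\mathbb C)$$
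*surjective for every $r\ge0$?*

For compact $X$ this is the hard Lefschetz theorem. For Stein $X$ the target vanishes when $r>0$. Ohsawa [13] developed Hodge theory in high degrees under additional convexity at infinity. If $X$ is holomorphically convex, a positive answer follows from the decomposition and relative hard Lefschetz theorems for the Remmert reduction ([14], [12]), together with Artin vanishing on its Stein base. There are also Dolbeault analogues in bidegree $(n,q)$; see [17], [8], [18].

The classical weakly pseudoconvex manifolds which are not holomorphically convex are the Cousin groups, that is, the noncompact quotients $\mathbb C^n/\Gamma_0$ without nonconstant holomorphic functions. They are abelian coverings of compact tori. More generally, every abelian covering of a compact Kähler manifold is weakly pseudoconvex (see §A). Pulling a Cousin group back to a ramified covering of the torus gives further examples with only constant holomorphic functions. Our main result treats this whole class.

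**0.1 Theorem.** *Let $(M,\omega)$ be a compact Kähler manifold of dimension $n$, and let $p:X\to M$ be a connected Galois covering whose group $\Gamma$ is virtually abelian. Let $V$ be a semisimple complex local system on $M$, for instance $V=\mathbb C$. Then for every $r\ge0$ the product with $p^*\omega^r$ induces a surjection*
$$H^{n-r}(X,p^*V)\longrightarrow H^{n+r}(X,p^*V)$$
*and an injection*
$$H_c^{n-r}(X,p^*V)\longrightarrow H_c^{n+r}(X,p^*V).$$

These groups may have infinite dimension.

**0.2 Corollary.** *In the setting of Theorem 0.1:*

*(i) Cap product with $\omega^r$ embeds the Alexander module $H_{n+r}(X,\mathbb C)$ into $H_{n-r}(X,\mathbb C)$ as a $\mathbb C[\Gamma]$-module. In particular, $b_{n+r}(X)\le b_{n-r}(X)$.*

*(ii) Every de Rham class on $(X,p^*\omega)$ has a symplectically harmonic representative.*

Part (i) follows by Poincaré duality. For (ii), a theorem of Mathieu [10] and Yan [19] says that on any symplectic manifold, compact or not, this property is equivalent to the surjectivity of all the Lefschetz maps.

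To locate the difficulty, take $\Gamma=\mathbb Z^k$. The covering determines a $k$-dimensional subspace of $H^1(M,\mathbb Q)$. If this subspace is a sub-Hodge structure, then $X$ maps properly to $\mathbb C^{k/2}$, and the decomposition theorem applies. The case $k=1$ can be deduced from Simpson's results [16]. In general there is neither a Stein base nor a fibration, only a singular foliation whose leaves need not be closed. It is also impossible to argue one character of $\Gamma$ at a time, since the Lefschetz property is lost under extensions of local systems (see §F).

The proof has four steps. We first reduce to a linear complex built on a finite dimensional cohomology space. This kind of linearization is due to Green and Lazarsfeld [9]; see also [16], [1]. Next we stretch the metric of $M$ along the Levi form of an exhaustion of $X$. The growth of the Hodge norms defines a filtration which replaces the perverse filtration, in the spirit of de Cataldo and Migliorini [4]. A Bochner identity with polynomial coefficients then replaces Artin vanishing. Finally we use Deligne's degeneration argument [6].

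## §A Reduction to a linear complex

By Poincaré duality, $H^{2n-q}(X,p^*V^*)$ is the algebraic dual of $H_c^q(X,p^*V)$. Since $V^*$ is semisimple whenever $V$ is, it suffices to prove the injectivity statement. Semisimplicity is preserved on finite coverings. We may therefore replace $M$ by a finite covering and assume that $\Gamma=\mathbb Z^k$.

Let $a_1,\dots,a_k$ be the real harmonic one-forms representing the components of $\pi_1(M)\to\mathbb Z^k$. Write $a_i=\alpha_i+\overline{\alpha_i}$ with $\alpha_i$ holomorphic, and put
$$b_i=\sqrt{-1}\,(\overline{\alpha_i}-\alpha_i),\qquad 
\eta=\sum_i a_i\wedge b_i=2\sqrt{-1}\sum_i\alpha_i\wedge\overline{\alpha_i}\ \ge 0. \tag{1}$$
The forms $a_i,b_i,\eta,\omega$ are $\partial$-closed and $\bar\partial$-closed.

On $X$ we have $p^*a_i=dh_i$ with $h_i$ pluriharmonic. The map $(h_1,\dots,h_k):X\to\mathbb R^k$ is $\mathbb Z^k$-equivariant, hence proper. Thus $\psi=\sum h_i^2$ is a plurisubharmonic exhaustion, with $\sqrt{-1}\,\partial\bar\partial\psi=p^*\eta$.

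We need the Hodge theory of semisimple local systems in the following form.

**Theorem** ([5]; [16], §§1–2). *Let $(E,D)$ be a semisimple flat bundle on a compact Kähler manifold, and let $A$ be the space of smooth $E$-valued forms. For a Hermitian metric on $E$, write $D=\partial+\bar\partial+\theta+\bar\theta$, where $\partial+\bar\partial$ is a unitary connection, $\theta$ has type $(1,0)$, and $\bar\theta$ is its adjoint. Set $D'=\partial+\bar\theta$ and $D''=\bar\partial+\theta$. The metric can be chosen so that*
$$D'^2=D''^2=D'D''+D''D'=0.$$
*For such a metric the following hold.*

*(i) For every Kähler form, the Laplacians of $D'$ and $D''$ coincide, and they commute with the Lefschetz operator and its adjoint.*

*(ii) $\ker D'\cap\ker D''\cap(\operatorname{im}D'+\operatorname{im}D'')=\operatorname{im}D'D''$.*

*(iii) With $H=\ker D'/\operatorname{im}D'$, the natural maps*
$$(A,D)\longleftarrow(\ker D',D'')\longrightarrow(H,0)$$
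*are quasi-isomorphisms.*

For such a bundle $E$ on $M$, wedge products with $\omega,\eta,a_i,b_i$ act on the finite dimensional graded space $H$. We denote these operators by $L,N,a_i,b_i$. They commute in the graded sense, and $N=\sum a_ib_i$. Define
$$S=\mathbb C[x_1,\dots,x_k],\qquad K=H\otimes S,\qquad \delta=\sum_i a_i\,x_i. \tag{2}$$
Then $(K,\delta)$ is a complex, graded by the degree in $H$, and $L$ commutes with $\delta$.

**Proposition.** *For every semisimple $E$ and every $r\ge0$, the map*
$$L^r:H^{n-r}(K,\delta)\longrightarrow H^{n+r}(K,\delta)$$
*is injective.*

We prove this in §§B–E. Let us check now that it implies Theorem 0.1.

Put $R=\mathbb C[\Gamma]$ and $\mathcal R=p_!\mathbb C_X$, a local system of free $R$-modules of rank one. There is an identification
$$H_c^q(X,p^*V)=H^q(M,V\otimes\mathcal R),$$
compatible with the product by $\omega$. A finite triangulation of $M$ computes the right side by a finite complex of free $R$-modules of finite rank. The kernel of $\omega^r$ is therefore a finitely generated $R$-module. It vanishes if its completion at each maximal ideal vanishes.

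A maximal ideal corresponds to a character $\rho$ of $\Gamma$. Logarithmic coordinates centered at $\rho$ identify the completed ring with $\widehat S=\mathbb C[[x_1,\dots,x_k]]$. By flatness, the completed cohomology is the cohomology of the local system $V\otimes\mathcal R\otimes_R\widehat S$.

With a suitable sign for the coordinates, this local system is the sheaf of flat sections of $E[[x]]$ for the connection $D+\sum x_ia_i$. Here $(E,D)$ is the tensor product of $V$ and the flat line bundle attached to $\rho$, so it is semisimple. Its cohomology is computed by $(A[[x]],D+\sum x_ia_i)$. Indeed, on a ball one conjugates by $\exp(\sum x_ih_i)$ and applies the Poincaré lemma to each coefficient.

The $a_i$ anticommute with $D'$ and $D''$. Hence we have morphisms of complexes
$$\Big(A[[x]],\,D+\sum x_ia_i\Big)\longleftarrow
\Big((\ker D')[[x]],\,D''+\sum x_ia_i\Big)\longrightarrow
\big(H[[x]],\delta\big),$$
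which commute with $\omega$. By (iii), they are quasi-isomorphisms on the graded pieces of the $(x)$-adic filtration. Solving order by order in their mapping cones shows that they are quasi-isomorphisms.

Finally, $H[[x]]=K\otimes_S\widehat S$, and $\widehat S$ is flat over $S$. The Proposition thus gives the required injectivity at every $\rho$.

## §B Variation of the Hodge metric

For $t>0$, the form $\omega_t=\omega+t\eta$ is Kähler on $M$. Harmonic representatives give a Hermitian product $\langle\ ,\ \rangle_t$ on $H$. In this section a star denotes the adjoint for this product.

Put $L_t=L+tN$ and $\Lambda_t=L_t^*$, and let $\mathsf h$ act on $H^q$ as multiplication by $q-n$. We have
$$[L_t,\Lambda_t]=\mathsf h,\qquad [\Lambda_t,a_i]=b_i^*,\qquad [\Lambda_t,b_i]=-a_i^*. \tag{3}$$
These identities hold pointwise on forms. They pass to $H$ because $L_t$ and $\Lambda_t$ commute with the harmonic projection.

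The inequalities $0\le\omega\le\omega_t$ and $0\le t\,a_i\wedge b_i\le t\eta\le\omega_t$ give
$$\|L\|_t+\|tN\|_t+\|t^{1/2}a_i\|_t+\|t^{1/2}b_i\|_t\le C, \tag{4}$$
with $C$ independent of $t$. In particular, $B_t:=[tN,\Lambda_t]$ is uniformly bounded.

**Lemma 1.** *For $u,v\in H$, the function $t\mapsto\langle u,v\rangle_t$ is rational. The operator $B_t$ is self-adjoint, and*
$$t\frac{d}{dt}\langle u,v\rangle_t=-\langle B_tu,v\rangle_t, \tag{5}$$
$$t\frac{dB_t}{dt}=B_t-[tN,tN^*]. \tag{6}$$

*Proof.* Let $J$ multiply forms of type $(p,q)$ by $(\sqrt{-1})^{p-q}$. Let $\{\ ,\ \}$ be the sesquilinear pairing which combines the wedge product with the metric of $E$. For forms in $\ker D'\cap\ker D''$, set
$$Q(u,v)=\int_M\{u,Jv\}.$$
With $D^\vee=\partial+\bar\partial-\theta-\bar\theta$, we have
$$d\{u,w\}=\{Du,w\}+(-1)^{\deg u}\{u,D^\vee w\},$$
$$JD'J^{-1}=\sqrt{-1}\,(\partial-\bar\theta),\qquad JD''J^{-1}=-\sqrt{-1}\,(\bar\partial-\theta).$$
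Thus $u$ is $D$-closed and $Jv$ is $D^\vee$-closed. A form in $\operatorname{im}D'D''$ is $D$-exact, and its image under $J$ is $D^\vee$-exact. By Stokes' formula, $Q$ vanishes when either argument lies in $\operatorname{im}D'D''$.

By (ii), the harmonic representatives of one class for two Kähler metrics differ by an element of $\operatorname{im}D'D''$. So $Q$ defines a pairing on $H$ which does not depend on $t$.

Weil's formula for the Hodge star gives $\langle u,v\rangle_t=Q(u,\sigma_tv)$, where
$$\sigma_t(L_t^sv)=(-1)^{m(m+1)/2}\frac{s!}{(n-m-s)!}\,L_t^{n-m-s}v$$
for $v\in H^m$ primitive with respect to $L_t$. The Lefschetz decomposition for $L+tN$ depends rationally on $t$. Hence so do $\sigma_t$ and the metric.

Next, diagonalize $\eta$ with respect to $\omega$ at a point, with eigenvalues $\eta_\nu$. The squared norm of $dz_I\wedge d\bar z_{I'}$, multiplied by the volume form, depends on $t$ through the factor
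$$\prod_\nu(1+t\eta_\nu)^{1-\mathbf 1_I(\nu)-\mathbf 1_{I'}(\nu)}.$$
For a fixed form $w$, it follows that
$$t\frac d{dt}\|w\|_t^2=-\langle[t\eta,\Lambda_t]w,w\rangle_t.$$
Let $w$ be the $\omega_{t_0}$-harmonic representative of $u\in H$. Then $\|u\|_t^2\le\|w\|_t^2$ for all $t$, with equality at $t_0$, so the two derivatives agree at $t_0$. Since $L_{t_0}w$ and $\Lambda_{t_0}w$ are harmonic, the right side above equals $-\langle B_{t_0}u,u\rangle_{t_0}$ there. Polarization gives (5) and the self-adjointness of $B_t$.

Self-adjointness means that $[N,\Lambda_t]=[L_t,N^*]$. Differentiating the first identity in (3), we obtain
$$\Big[L_t,\ \frac{d\Lambda_t}{dt}+N^*\Big]=0.$$
An endomorphism of degree $-2$ which commutes with $L_t$ is zero. Otherwise it would be a highest weight vector of negative weight in the finite dimensional $\mathfrak{sl}_2$-module $\operatorname{End}H$. Therefore $d\Lambda_t/dt=-N^*$, and (6) follows. ∎

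## §C The limit as $t\to\infty$

Define a finite decreasing filtration of $H$ by the graded subspaces
$$W^j=\{u\in H:\ \|u\|_t^2=O(t^{-j})\ \text{as } t\to\infty\},\qquad j\in\mathbb Z.$$
Write $G_j=W^j/W^{j+1}$ and $G=\bigoplus_jG_j$. Let $G_j^q$ be the part of $G_j$ of degree $q$, and let $Y$ act on $G_j$ as multiplication by $j$.

By (4), the operators $L,N,a_i,b_i$ raise the filtration by $0,2,1,1$ respectively. We denote the induced operators on $G$ by $\bar L,\bar N,\bar a_i,\bar b_i$; here the bar does not mean conjugation.

The next lemma is a form of the $SL_2$-orbit theory of Schmid and Cattani–Kaplan–Schmid [15], [3], which Mochizuki extended to twistor structures [11]. For the underlying Lefschetz property of the filtration, see Cattani–Kaplan [2]. Since our space $H$ need not have a Hodge decomposition, we include a direct proof.

**Lemma 2.** *There is a Hermitian product on $G$ for which the spaces $G_j^q$ are mutually orthogonal and, with $\bar\Lambda=\bar L^*+\bar N^*$,*
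$$[\bar N,\bar\Lambda]=Y,\qquad[\bar\Lambda,\bar a_i]=\bar b_i^*,\qquad[\bar\Lambda,\bar b_i]=-\bar a_i^*. \tag{7}$$
*Moreover, for all $j$ and all $s\ge0$, the map*
$$\bar L^s:G_j^{\,n+j-s}\longrightarrow G_j^{\,n+j+s} \tag{8}$$
*is an isomorphism.*

*Proof.* We first construct the limit metric. Apply the Gram–Schmidt process to a fixed homogeneous basis of $H$. This gives degree-preserving isometries
$$g_t:(H,\langle\ ,\ \rangle_t)\longrightarrow\mathbb C^d,\qquad d=\dim H,$$
which are triangular with positive diagonal. By Lemma 1, for large $t$ their entries are convergent Laurent series in $t^{-1/2}$, with finite principal part. A bounded function $f$ of this kind has a limit at infinity, and $tf'(t)\to0$.

The matrix $P_t=t\,g_t'g_t^{-1}$ is triangular with real diagonal. By (5),
$$P_t+P_t^*=-g_tB_tg_t^{-1}. \tag{9}$$
The right side is bounded, so triangularity shows that $P_t$ is bounded. Let $P_\infty$ be its limit.

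For $u\in W^j$, put $\ell_j(u)=\lim t^{j/2}g_tu$. The kernel of $\ell_j$ is $W^{j+1}$. Applying $t\,d/dt$ to $t^{j/2}g_tu$ and passing to the limit gives
$$P_\infty\ell_j(u)=-\tfrac j2\,\ell_j(u).$$
Thus the $\ell_j$ embed the $G_j$ into distinct eigenspaces of $P_\infty$. By a dimension count they identify $G$ with $\mathbb C^d$, and under this identification $Y=-2P_\infty$. We give $G$ the standard product of $\mathbb C^d$.

After conjugation by $g_t$, the four operators in (4) converge to $\bar L,\bar N,\bar a_i,\bar b_i$. Hence $\Lambda_t$ converges to $\bar\Lambda$, and $B_t$ converges to $\bar B:=[\bar N,\bar\Lambda]$. The last two identities in (7) follow from (3). Equation (9) gives $\bar B=(Y+Y^*)/2$.

It remains to prove that $Y$ is self-adjoint. Write $Y=\bar B+U$ with $U^*=-U$. Apply $t\,d/dt$ to $g_tB_tg_t^{-1}$, use (6), and let $t\to\infty$. This yields
$$0=-\tfrac12[Y,\bar B]+\bar B-[\bar N,\bar N^*].$$
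We also have $[Y,\bar N]=2\bar N$. In terms of $F=[U,\bar B]$, which is self-adjoint, and $Z=[U,\bar N]$, these relations read
$$[\bar N,\bar N^*]=\bar B-\tfrac12F,\qquad[\bar B,\bar N]=2\bar N-Z. \tag{10}$$

Conjugating $\bar B$ and $\bar N$ by the unitary operators $e^{\tau U}$ does not change the three numbers
$$\operatorname{tr}\bar B^2,\qquad\operatorname{tr}\bar N\bar N^*,\qquad\operatorname{tr}\big(\bar B[\bar N,\bar N^*]\big).$$
Differentiate at $\tau=0$. The first two give $\operatorname{tr}(F\bar B)=0$ and $\operatorname{Re}\operatorname{tr}(\bar NZ^*)=0$. The third, together with (10), gives
$$
\begin{aligned}
0&=\operatorname{tr}\big(F[\bar N,\bar N^*]\big)+2\operatorname{Re}\operatorname{tr}\big([\bar B,\bar N]Z^*\big)\\
&=-\tfrac12\operatorname{tr}F^2-2\operatorname{tr}ZZ^*.
\end{aligned}
$$
Hence $F=0$, which means that $Y$ is normal. Its eigenvalues are real, so $Y=Y^*=\bar B$. This proves the orthogonality statement and the first identity in (7).

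Now (10) gives $[\bar N,\bar N^*]=Y$. Comparing with (7), we get $[\bar N,\bar L^*]=0$, and by adjunction $[\bar L,\bar N^*]=0$. The limit of the first identity in (3) therefore becomes
$$[\bar L,\bar L^*]=\mathsf h-Y.$$
So $(\bar L,\mathsf h-Y,\bar L^*)$ is an $\mathfrak{sl}_2$-triple which preserves each $G_j$. This gives (8). ∎

## §D A Bochner identity with polynomial coefficients

Give $S$ the Hermitian product for which the monomials are orthogonal and $\|x^\beta\|^2=\beta!$. The adjoint of multiplication by $x_i$ is then $\partial_i=\partial/\partial x_i$. On $G\otimes S$ consider the operators
$$\bar\delta=\sum_i\bar a_i\,x_i,\qquad\gamma=\sum_i\bar b_i\,\partial_i.$$

**Lemma 3.** *The complex $(G\otimes S,\bar\delta)$ is exact at $G_j\otimes S$ for every $j<0$.*

*Proof.* Since $\bar a_i$ and $\bar b_l$ anticommute,
$$\bar\delta\gamma+\gamma\bar\delta=\sum_{i,l}\bar a_i\bar b_l\,(x_i\partial_l-\partial_lx_i)=-\bar N. \tag{11}$$
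Thus $\bar N$ plays the role of a curvature form. By (7),
$$[\bar\Lambda,\bar\delta]=\gamma^*,\qquad[\bar\Lambda,\gamma]=-\bar\delta^*.$$
Take the commutator of $\bar\Lambda$ with both sides of (11), as in the proof of the Bochner–Kodaira–Nakano identity. Using $[\bar N,\bar\Lambda]=Y$, we obtain
$$\bar\delta\bar\delta^*+\bar\delta^*\bar\delta=\gamma\gamma^*+\gamma^*\gamma-Y.$$
For $u\in G_j\otimes S$, it follows that
$$\|\bar\delta u\|^2+\|\bar\delta^*u\|^2\ge-j\,\|u\|^2. \tag{12}$$

The operator $\bar\delta$ raises both $j$ and the polynomial degree by one. Fixing their difference splits the complex into an orthogonal sum of finite dimensional complexes. In each of them, the cohomology is represented by $\ker\bar\delta\cap\ker\bar\delta^*$. By (12), this space is zero for $j<0$. ∎

## §E End of the proof

Consider a vector space $T=\bigoplus_qT^q$ with finitely many nonzero graded pieces, possibly of infinite dimension, and an operator $L$ of degree two. We say that $T$ is *centered at $c$* if $L^s:T^{c-s}\to T^{c+s}$ is bijective for all $s\ge0$. The next observation is the basis of Deligne's argument in [6].

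**Lemma 4.** *Let $T$ and $T'$ be centered at $c$ and $c'$, and let $f:T\to T'$ be a map of degree one which commutes with $L$.*

*(i) If $c'=c+1$, then $\ker f$ is centered at $c$ and $\operatorname{im}f$ is centered at $c'$.*

*(ii) If $c'\ge c+2$, then $f=0$.*

*Proof.* In case (i), the isomorphisms $L^s$ identify the map $f:T^{c-s}\to T'^{\,c'-s}$ with the map $f:T^{c+s}\to T'^{\,c'+s}$. They therefore identify the kernels and the images.

In case (ii), $T$ is generated under $L$ by primitive elements, namely those $v\in T^{c-s}$ with $s\ge0$ and $L^{s+1}v=0$. For such $v$, the degree of $f(v)$ is $c-s+1\le c'-(s+1)$. The map $L^{s+1}$ is injective on $T'$ in that degree. Since $L^{s+1}f(v)=0$, we get $f(v)=0$. ∎

We can now prove the Proposition. Filter the complex $K$ of (2) by the subcomplexes $W^j\otimes S$. This filtration is finite and preserved by $L$, so $L$ acts on the associated spectral sequence. Write $E_s^j$ for the part of the $s$-th page with filtration index $j$, graded by total degree. The differential $d_s:E_s^j\to E_s^{j+s}$ has degree one.

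Since $\delta$ raises the filtration by one, we have
$$d_0=0,\qquad E_1^j=G_j\otimes S,\qquad d_1=\bar\delta.$$
By (8), $E_1^j$ is centered at $n+j$. By Lemma 4(i), the cycles and the boundaries in $E_1^j$ are also centered at $n+j$. Hence so is their quotient $E_2^j$.

Lemma 4(ii) now shows, by induction on $s$, that $d_s=0$ for all $s\ge2$. Thus $E_\infty^j=E_2^j$. By Lemma 3, this space vanishes for $j<0$.

For $j\ge0$, the map $L^{r+j}$ is injective on the part of $E_\infty^j$ of degree
$$n-r=(n+j)-(r+j),$$
and therefore so is $L^r$. We have shown that $L^r$ is injective on every graded piece of a finite filtration of $H^{n-r}(K,\delta)$. It is then injective on $H^{n-r}(K,\delta)$ itself.

This proves the Proposition and, by §A, Theorem 0.1. ∎

## §F Comments about the general case

The Proposition is not a formal consequence of the hard Lefschetz theorem for semisimple local systems. Let $M$ be an elliptic curve with $\omega=a\wedge b$, take $k=1$ and $E$ trivial, and replace $S$ by $\mathbb C[x]/(x^2)$. Then $x$ is a nonzero cohomology class of degree zero, while $\omega x=\delta b$. So injectivity already fails for an extension of two trivial local systems. The commutation relation $[\partial_i,x_i]=1$ used in (11) cannot hold in a finite dimensional truncation.

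The restrictions in Theorem 0.1 enter through §A. Because $\Gamma$ is virtually abelian and $\omega$ comes from $M$, the question can be localized at characters and transferred to a finite dimensional space. In particular, our argument does not treat arbitrary nonperiodic Kähler classes on $X$.

On a general weakly pseudoconvex Kähler manifold one still has the metrics $\omega+t\sqrt{-1}\,\partial\bar\partial\psi$, and a Bochner identity with weight $e^{-\psi}$. What we lack is an analogue of Lemma 2. Both the rationality of the metric and the trace computation in its proof require finite dimension.

## §G An open problem

There is a compact counterpart of the question in the introduction, in which the curvature of a line bundle takes the place of the Levi form.

**Problem.** *Let $\mathcal L$ be a holomorphic line bundle with a smooth semipositive metric on a compact Kähler manifold $(M,\omega)$ of dimension $n$. For $p+q\ge n$, is the map*
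$$\omega^{p+q-n}\wedge\;:\;H^{n-p}(M,\Omega_M^{n-q}\otimes\mathcal L)\longrightarrow H^q(M,\Omega_M^p\otimes\mathcal L)$$
*surjective?*

The answer is positive for $p=n$ by [8], Corollary 2.1.2. We do not know the answer in all bidegrees.
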